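\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\IA}{\mathrm{IA}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\IAt}{\IA_N(\ZZ/3\ZZ)}

\title{Uniqueness of roots in $\IAt$ via traces of generic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
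\maketitle

\begin{abstract}
Let $\IAt$ be the group of outer automorphisms of the free group $F_N$ acting trivially on homology modulo $3$. Guerch proved that two elements of this group with the same $k$-th power, for some $k\geq 1$, are equal. We give a short, elementary and self-contained proof, which consists in applying Minkowski's congruence argument to traces of generic matrices. The same argument recovers the theorem of Handel and Mosher that an element of $\IAt$ fixes each of its periodic conjugacy classes.
\end{abstract}

\section{Introduction}

Fix $N\geq 2$, let $F_N$ be the free group with basis $x_1,\ldots,x_N$, and set
\[
\IAt=\ker\bigl(\Out(F_N)\to \Aut(H_1(F_N,\ZZ/3\ZZ))\bigr).
\]
Passing to this subgroup of finite index removes many kinds of periodicity. It has no torsion, and Handel and Mosher showed that its elements fix their periodic conjugacy classes~\cite[Theorem~II.4.1]{HM} and that its virtually abelian subgroups are abelian~\cite[Theorem~1.1]{HMab}. They asked whether roots are unique in it~\cite[Question~1.4]{HMab}, and Guerch proved that they are. The purpose of this note is to give an elementary proof of his theorem.

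\begin{theo}[{Guerch~\cite[Theorem~1.1]{Gue}}]\label{Theo roots}
For all $N\geq 2$ and $k\geq 1$, any two elements $\phi,\psi$ of $\IAt$ satisfying $\phi^k=\psi^k$ are equal.
\end{theo}

The proof in~\cite{Gue}, the only one we know of in the literature, is an induction on the rank along invariant free factor systems. It draws on the Tits alternative for $\Out(F_N)$, the hyperbolicity of relative free factor graphs, the description of their boundaries by arational trees, the structure of the stabilizers of these trees, and the aperiodicity theorems of Handel and Mosher. The proof below uses only reduced words and congruences modulo $9$, and every lemma it needs is proved here. It applies equally to every level $m\geq 3$ (Remark~\ref{Rem level}).

The two theorems of Handel and Mosher quoted above now become consequences of the argument (Corollaries~\ref{Coro periodic} and~\ref{Coro commute}). Their original proofs use train tracks; the first one was recently reproved and generalized by Guerch~\cite{Gue26} by means of JSJ decompositions. With the additional input of a theorem of Alibegovi\'c~\cite{Ali}, we also recover in a few lines the second main result of~\cite{Gue}, on normalizers of abelian subgroups (Corollary~\ref{Coro normalizer}).

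The ingredients are classical, and our contribution is to combine them. Lemma~\ref{Lem Minkowski} is a form of Minkowski's argument for the absence of torsion in congruence subgroups of $\GL_n(\ZZ)$. Detecting outer automorphisms by separating conjugacy classes is the method of Grossman~\cite{Gro}. The closest precedent for our approach is the work of Bass and Lubotzky~\cite{BL83}, who obtained virtual torsion freeness of outer automorphism groups from their actions on schemes of characters. Rescaling coordinates near a fixed point, so as to make a map congruent to the identity modulo a prime, is a standard step in $p$-adic dynamics; see Cantat and Xie~\cite{CX}. A different algebraic approach to $\IAt$ goes through the Andreadakis--Johnson filtration~\cite{BL94}, as in the recent work of Fisher and Ng~\cite{FN} on the Atiyah conjecture. We do not need this filtration.

Here is the idea of the proof. Send each generator $x_i$ to $I+3X_i$, where $X_i$ is a square matrix of indeterminates. An automorphism of $F_N$ acting trivially on homology modulo $3$ induces a change of the variables $X_i$ which is the identity modulo $3$. For linear maps which are the identity modulo $3$, roots are unique by Minkowski's argument. Hence, if $\phi^k=\psi^k$, then $\phi$ and $\psi$ have the same effect on the trace of every word. Since traces determine conjugacy classes, and the action on conjugacy classes determines an outer automorphism, we get $\phi=\psi$.

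Section~\ref{Section preliminaries} contains the three classical lemmas used in this outline. The action on traces is constructed in Section~\ref{Section generic}, and Theorem~\ref{Theo roots} is deduced in Section~\ref{Section proof}. Section~\ref{Section abelian} gives the applications to abelian subgroups.

\section{Preliminaries}\label{Section preliminaries}

\subsection{Automorphisms congruent to the identity modulo $3$}

Call an abelian group $M$ \emph{$3$-separated} if it is torsion free and $\bigcap_{n\geq 0}3^nM=\{0\}$. For such a group, put
\[
\Gamma(M)=\ker\bigl(\Aut(M)\to\Aut(M/3M)\bigr).
\]
As $M$ is torsion free, each element of $\Gamma(M)$ has the form $\id+3a$ with $a\in\End(M)$.

\begin{lem}\label{Lem Minkowski}
Let $M$ be a $3$-separated abelian group, let $f,g\in\Gamma(M)$ and let $k\geq 1$.

\smallskip
\noindent$(1)$ If $v\in M$ and $f^k(v)=v$, then $f(v)=v$.

\smallskip
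\noindent$(2)$ If $f^k=g^k$, then $f=g$.
\end{lem}

\begin{proof}
$(1)$ Removing the prime factors of $k$ one at a time, we may assume that $k$ is prime. If $f(v)\neq v$, write $f(v)-v=3^rz$ with $z\notin 3M$. Since $f^k(v)=v$ and $M$ is torsion free, we have $\sum_{i=0}^{k-1}f^i(z)=0$. Write $f=\id+3a$. Then $f^i(z)\equiv z+3i\,a(z)$ modulo $9M$, so
\[
kz+3\binom{k}{2}a(z)\in 9M.
\]
If $k\neq 3$, this gives $kz\in 3M$ with $k$ prime to $3$. If $k=3$, it gives $3z\in 9M$. In both cases $z\in 3M$, a contradiction.

$(2)$ The additive group $E=\End(M)$ is $3$-separated, as one sees by evaluating at elements of $M$. Since $f$ and $g^{-1}$ lie in $\id+3E$, the automorphism $T\colon c\mapsto fcg^{-1}$ of this group lies in $\Gamma(E)$. We have $T^k(\id)=f^kg^{-k}=\id$, so $(1)$ gives $fg^{-1}=T(\id)=\id$.
\end{proof}

\subsection{Conjugacy classes in $F_N$}

The elements $x_i^{\pm1}$ are called \emph{letters}, and $[w]$ denotes the conjugacy class of $w\in F_N$. Recall that two cyclically reduced words are conjugate exactly when one is a cyclic permutation of the other.

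The next lemma is well known; see~\cite{LLM} for stronger statements. We prove it by the usual device of completing partial permutations. Here $t$ is an indeterminate.

\begin{lem}\label{Lem traces}
Let $u,w\in F_N$. If $\tr\sigma(u)=\tr\sigma(w)$ for every $d\geq 1$ and every homomorphism $\sigma\colon F_N\to\GL_d(\QQ(t))$, then $[u]=[w]$.
\end{lem}

\begin{proof}
We may assume that $u$ and $w$ are cyclically reduced, that $w$ has length $d\geq 1$ and that $u$ has length at most $d$. Write $w=a_d\cdots a_1$, with letters indexed by $\ZZ/d\ZZ$, and let $(e_j)_{j\in\ZZ/d\ZZ}$ be the standard basis of $\QQ(t)^d$. For every $j$, prescribe
\[
\sigma(a_j)\,e_{j-1}=t\,e_j,\qquad \sigma(a_j^{-1})\,e_j=t^{-1}e_{j-1}.
\]
The two letters prescribed on $e_j$ are $a_{j+1}$ and $a_j^{-1}$, which are distinct because $w$ is cyclically reduced. So the rules for $x_i$ and $x_i^{-1}$ define mutually inverse partial bijections of the set of coordinate lines. Complete $\sigma(x_i)$ to an invertible matrix by sending the remaining basis vectors bijectively to the basis vectors whose lines have not been reached. This defines $\sigma$.

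A letter now sends $e_j$ to some $t^\varepsilon e_{j'}$ with $\varepsilon\in\{-1,0,1\}$. Moreover $\varepsilon=1$ only if this letter is $a_{j+1}$, and then $j'=j+1$. For $g\in F_N$, the matrix $\sigma(g)$ is monomial and its nonzero entries are powers of $t$, so $t^d$ occurs in $\tr\sigma(g)$ if and only if $\sigma(g)e_j=t^de_j$ for some $j$. This holds for $w$, with $j=0$, hence it holds for $u$, with some $j$. As $u$ has at most $d$ letters, it has exactly $d$ and each of them contributes a factor $t$. Thus $u=a_{j+d}\cdots a_{j+1}$, a cyclic permutation of $w$.
\end{proof}

\begin{lem}[Grossman~\cite{Gro}]\label{Lem Grossman}
An automorphism $\Theta$ of $F_N$ which fixes every conjugacy class is inner.
\end{lem}

\begin{proof}
Put $x=x_1$. Composing with an inner automorphism, we may assume that $\Theta(x)=x$. For $i\geq 2$, the reduced form of $\Theta(x_i)$ is $x^{n_i}g_ix_ig_i^{-1}x^{-n_i}$, where $n_i\in\ZZ$ and the word $g_i$ does not begin with $x^{\pm1}$. Then $\Theta(xx_i)$ is conjugate to the cyclically reduced word $xg_ix_ig_i^{-1}$. This word must have length $2$, so $g_i$ is empty. For $2\leq i<j$, the element $\Theta(x_ix_j)$ is now conjugate to the cyclically reduced word $x_ix^{n_j-n_i}x_jx^{n_i-n_j}$, which must also have length $2$. So the $n_i$ are all equal and $\Theta$ is the conjugation by $x^{n_2}$.
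\end{proof}

\section{The action on traces of generic matrices}\label{Section generic}

Let $\mathcal{C}$ be the set of conjugacy classes of $F_N$. We linearize the action of $\IAt$ on $\mathcal{C}$ in such a way that Lemma~\ref{Lem Minkowski} applies.

\begin{prop}\label{Prop linearization}
There exist a $3$-separated abelian group $M$, a homomorphism $\phi\mapsto\phi_*$ from $\IAt$ to $\Gamma(M)$, and an injective map $\chi\colon\mathcal{C}\to M$ such that
\[
\phi_*(\chi(c))=\chi(\phi(c))\qquad\text{for all }\phi\in\IAt\text{ and }c\in\mathcal{C}.
\]
\end{prop}

\begin{proof}
Fix $d\geq 1$. Let $X_1,\ldots,X_N$ be $d\times d$ matrices whose entries are $Nd^2$ independent commuting indeterminates, and let $\ZZ[X]$ be the polynomial ring in these entries. Consider the ring of rational functions
\[
A=\{P/Q \;:\; P\in\ZZ[X],\ Q\in 1+3\ZZ[X]\}.
\]
It is $3$-separated, because $3$ is prime in $\ZZ[X]$ and divides none of the denominators $Q$. Every element $1+3P/Q=(Q+3P)/Q$ of $1+3A$ is a unit of $A$. In particular $\det(I+3X_i)$ is a unit, and we may define
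\[
\rho\colon F_N\to\GL_d(A),\qquad \rho(x_i)=I+3X_i.
\]

\medskip
\noindent\textbf{Step 1: automorphisms.}
Let $G$ be the preimage of $\IAt$ in $\Aut(F_N)$, and let $\Phi\in G$. Since $\rho(x_j^{\pm1})\equiv I\pm3X_j$ modulo $9A$, we have
\[
\rho(w)\equiv I+3\sum_{j=1}^N s_j(w)X_j \pmod{9A},
\]
where $s_j(w)$ is the exponent sum of $x_j$ in $w$. The words $\Phi(x_i)$ and $x_i$ have the same exponent sums modulo $3$. Hence
\[
\rho(\Phi(x_i))=I+3Y_i\qquad\text{with}\qquad Y_i\equiv X_i\pmod{3A}.
\]
The entrywise substitution $X_i\mapsto Y_i$ is a ring homomorphism $\ZZ[X]\to A$. It sends $1+3\ZZ[X]$ into $1+3A$, so it extends to a ring endomorphism $\Phi_*$ of $A$, and $\Phi_*$ induces the identity of $A/3A$. Applied entrywise, it satisfies
\begin{equation}\label{Eq equivariance}
\Phi_*(\rho(w))=\rho(\Phi(w))\qquad\text{for all }w\in F_N,
\end{equation}
as both sides are homomorphisms which agree on the generators. A ring endomorphism of $A$ is determined by its effect on the matrices $\rho(x_i)$, so \eqref{Eq equivariance} gives $(\Phi\Psi)_*=\Phi_*\Psi_*$ and $\id_*=\id$. We have thus defined a homomorphism $G\to\Gamma(A)$.

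\medskip
\noindent\textbf{Step 2: outer automorphisms.}
Let $M_d\subseteq A$ be the additive subgroup of elements fixed by $\Inn(F_N)$. It is $3$-separated. It is $G$-invariant because $\Inn(F_N)$ is normal in $G$, so $\IAt=G/\Inn(F_N)$ acts on it. Since $A$ is torsion free, we have $M_d\cap 3A=3M_d$. Therefore $\IAt$ acts by elements of $\Gamma(M_d)$.

The trace $\chi_d([w])=\tr\rho(w)$ depends only on $[w]$, and \eqref{Eq equivariance} gives $\Phi_*(\chi_d([w]))=\chi_d([\Phi(w)])$. Taking $\Phi$ inner shows that $\chi_d([w])\in M_d$. So $\chi_d\colon\mathcal{C}\to M_d$ is an $\IAt$-equivariant map.

\medskip
\noindent\textbf{Step 3: injectivity.}
Let $M=\prod_{d\geq1}M_d$, with the diagonal action, and let $\chi=(\chi_d)_{d\geq 1}$. Only the injectivity of $\chi$ remains to be checked. For a given $d$, the entries of the matrices $\rho(w)$ lie in the subring $B$ of $A$ obtained from $\ZZ[X]$ by inverting the $N$ determinants $\det(I+3X_i)$. If $\sigma\colon F_N\to\GL_d(\QQ(t))$ is any homomorphism, the substitution $X_i\mapsto(\sigma(x_i)-I)/3$ defines a ring homomorphism $B\to\QQ(t)$ which sends $\rho(w)$ to $\sigma(w)$ for all $w$. Thus $\chi([u])=\chi([w])$ implies $\tr\sigma(u)=\tr\sigma(w)$ for all $d$ and $\sigma$, and Lemma~\ref{Lem traces} gives $[u]=[w]$.
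\end{proof}

\section{Proof of Theorem~\ref{Theo roots}}\label{Section proof}

Let $M$ and $\chi$ be as in Proposition~\ref{Prop linearization}.

\begin{proof}[Proof of Theorem~\ref{Theo roots}]
If $\phi^k=\psi^k$, then $(\phi_*)^k=(\psi_*)^k$ in $\Gamma(M)$, so $\phi_*=\psi_*$ by Lemma~\ref{Lem Minkowski}~$(2)$. As $\chi$ is equivariant and injective, $\phi(c)=\psi(c)$ for every $c\in\mathcal{C}$. By Lemma~\ref{Lem Grossman}, the outer automorphism $\psi^{-1}\phi$ is trivial.
\end{proof}

\begin{coro}[{Handel--Mosher~\cite[Theorem~II.4.1]{HM}}]\label{Coro periodic}
Let $\phi\in\IAt$ and $c\in\mathcal{C}$. If $\phi^k(c)=c$ for some $k\geq 1$, then $\phi(c)=c$.
\end{coro}

\begin{proof}
Apply Lemma~\ref{Lem Minkowski}~$(1)$ to $f=\phi_*$ and $v=\chi(c)$, and use the injectivity of $\chi$.
\end{proof}

\begin{rem}\label{Rem level}
Both statements hold for the kernel $\IA_N(\ZZ/m\ZZ)$ of the action on $H_1(F_N,\ZZ/m\ZZ)$, for every $m\geq 3$. Replacing $m$ by a divisor enlarges the group, so we may assume that $m$ is $4$ or an odd prime. Let $\ell$ be the prime dividing $m$, and replace $3$ and $9$ by $m$ and $m^2$ in the definitions and in Section~\ref{Section generic}. The ring $A$ is $m$-separated because $\ell$ divides no element of $1+m\ZZ[X]$. In the proof of Lemma~\ref{Lem Minkowski}~$(1)$, write $f(v)-v=\ell^rz$ with $z\notin\ell M$, so that $kz+m\binom k2a(z)\in m^2M$. If $k\neq\ell$, then $kz\in\ell M$. If $k=\ell$, then $\ell^2$ divides $m\binom k2$, so $\ell z\in\ell^2M$. In both cases $z\in\ell M$, a contradiction. The rest is unchanged.
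\end{rem}

\section{Abelian subgroups of $\IAt$}\label{Section abelian}

This section plays no part in the proof of Theorem~\ref{Theo roots}. We begin with a standard consequence of the uniqueness of roots, also noted in~\cite{Gue}. Its second sentence is~\cite[Theorem~1.1]{HMab}.

\begin{coro}\label{Coro commute}
If $\phi,\psi\in\IAt$ and $\phi^k$ commutes with $\psi^l$ for some $k,l\geq 1$, then $\phi$ commutes with $\psi$. In particular, a virtually abelian subgroup of $\IAt$ is abelian.
\end{coro}

\begin{proof}
From $(\psi^l\phi\psi^{-l})^k=\phi^k$ and Theorem~\ref{Theo roots}, we see that $\phi$ commutes with $\psi^l$. Then $(\phi\psi\phi^{-1})^l=\psi^l$, and the theorem applies again.
\end{proof}

For normalizers we quote one external result. Fix a word norm $|\cdot|$ on the finitely generated group $\Out(F_N)$, and let $\tau(\phi)=\lim_{n\to\infty}|\phi^n|/n$. The function $\tau$ is invariant under conjugation.

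\begin{theo}[{Alibegovi\'c~\cite[Theorem~1.1 and its corollaries]{Ali}}]\label{Theo Alibegovic}
There is $\varepsilon>0$ such that $\tau(\phi)\geq\varepsilon$ for every $\phi\in\Out(F_N)$ of infinite order. Moreover, abelian subgroups of $\Out(F_N)$ are finitely generated.
\end{theo}

The finite generation was first proved in~\cite{BL94}. The use of $\tau$ below is the standard one, going back to Gersten and Short~\cite{GS}.

\begin{coro}[{Guerch~\cite[Theorem~1.3]{Gue}}]\label{Coro normalizer}
An element $\phi\in\IAt$ which normalizes an abelian subgroup $H$ of $\IAt$ centralizes it.
\end{coro}

\begin{proof}
By Theorems~\ref{Theo roots} and~\ref{Theo Alibegovic}, the group $H$ is torsion free and finitely generated. Identify it with $\ZZ^r$. On $H$, the function $\tau$ is subadditive and satisfies $\tau(h^n)=|n|\tau(h)$, so it extends to a seminorm on $\RR^r$. If this seminorm vanished on a line, the open symmetric convex set $\{\tau<\varepsilon\}$ would have infinite volume. By Minkowski's convex body theorem it would contain a nontrivial element of $H$, contrary to Theorem~\ref{Theo Alibegovic}. So $\tau$ is a norm, and its level sets in $H$ are finite. For $h\in H$, the conjugates $\phi^nh\phi^{-n}$ lie in one level set, so a positive power of $\phi$ commutes with $h$. By Corollary~\ref{Coro commute}, so does $\phi$.
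\end{proof}

\end{document}
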